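\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ASV}{\mathsf{ASV}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\MP}{\underline{\mathsf{MP}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\title{The Adversarial Stackelberg Value\\ in Stochastic Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filiot, Gentilini and Raskin proved that the adversarial Stackelberg value of a mean-payoff game on a deterministic arena is computable, and that its threshold problem is in $\mathsf{NP}$. We determine how far this extends when the arena also has random vertices. For every finite turn-based stochastic arena, we characterize the value by finite witnesses and compute it within any $\epsilon>0$, in time exponential in the binary size of the game and of $\epsilon$. We then show that approximation cannot be replaced by exact comparison: deciding whether the value exceeds a given rational is $\Sigma^0_1$-complete. Hardness holds for games that stop almost surely and in which the follower moves at most twice. The problem remains undecidable when the leader may randomize.
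\end{abstract}

\section{Introduction}

We consider games of infinite duration between a \emph{leader}, Player~0, and a \emph{follower}, Player~1. Each has a mean-payoff objective of their own. The leader commits to a strategy, and the follower answers so as to maximize his payoff. If several answers suit him equally well, the leader must be ready for the one that hurts her most. The supremum of what she can secure is the \emph{adversarial Stackelberg value} ($\ASV$). It measures the performance of a controller facing an environment that is rational but not benevolent.

Filiot, Gentilini and Raskin~\cite{FGR} introduced this value for deterministic arenas. They showed that $\ASV(v)>c$ is witnessed by a single play, that this inequality can be checked in $\mathsf{NP}$, and that $\ASV(v)$ can be computed from a formula of $\langle\R,+,\le\rangle$.

Many systems also involve chance, and the standard model for them is the turn-based stochastic game. There a witness is a tree. The leader may ask the follower to accept a loss on one branch and repay him on another, and her promises may depend on the whole sequence of random outcomes. In the zero-sum case, chance leaves the threshold problem decidable, even in quasipolynomial time~\cite{OpenAI}. We show that the Stackelberg case is different.

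\paragraph{Main contributions.}
First, we extend the witness and computability theorems of~\cite{FGR} to all stochastic arenas, with computability understood as for real numbers. The value is the supremum of the payoffs of finite witnesses, and exponential depth suffices to come within $\epsilon$ of it (Theorem~\ref{thm:small}). This gives an exponential-time algorithm that approximates $\ASV(v)$ within any $\epsilon$ written in binary (Theorem~\ref{thm:approx}). No stopping or ergodicity assumption is needed. When no random vertex lies on a cycle, which covers the setting of~\cite{FGR}, the value is rational and we compute it exactly.

Second, we prove that the exact threshold problem is undecidable. The problem $\ASV(v)>c$ is $\Sigma^0_1$-complete, and $\ASV(v)\ge c$ is $\Pi^0_1$-complete (Theorem~\ref{thm:undec}). Undecidability persists for randomized commitments and for ties broken in favor of the leader, and the value can be irrational (Corollary~\ref{cor:variants}).

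As in~\cite{FGR}, strategies are pure unless stated otherwise. We do not prove approximability for randomized commitments, nor that exponential time is optimal.

\paragraph{Closely related work.}
Balachander, Guha and Raskin~\cite{BGR} study robustness and memory for the $\ASV$, again on deterministic arenas. With chance moves, optimal commitment is $\mathsf{NP}$-hard already on finite trees~\cite{LC}; see~\cite{LMCPI} for stochastic games. Bo\v{s}ansk\'y et al.~\cite{BBHLM} give approximation schemes for finite trees. The last step of our algorithm follows their knapsack-like idea of rounding only the leader's payoff.

Zhang, Cheng and Conitzer obtain exact polynomial algorithms over a finite horizon, for planning with participation constraints~\cite{ZCC22} and for commitment with correlating signals~\cite{ZCC23}. They also approximate the discounted planning problem. Their Pareto curves are concave, whereas ours need not even be continuous. The reduction of commitment to a constrained planning problem by maximal punishment is standard~\cite{FGR,ZCC23}. The lexicographic preference that we give the follower is that of secure equilibria~\cite{BMR}.

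Counter machines have been encoded in stochastic games for Nash equilibria with many players~\cite{UW} and for several objectives under pure strategies~\cite{CFKSW}. Those encodings use many payoff dimensions to enforce equalities. We have only two dimensions and one-sided constraints, so a different encoding is needed.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notations. Section~\ref{sec:approx} develops witnesses and the algorithm. Section~\ref{sec:undec} proves undecidability. The appendix justifies some standard facts about end components.

\section{Preliminaries and notations}\label{sec:prelim}

\paragraph{Arenas.}
An arena is a finite directed graph $(V,E)$ without dead ends, with a partition $V=V_0\uplus V_1\uplus V_R$ and weights $w_0,w_1:E\to\mathbb{Q}$. Player~$i$ chooses the successor at vertices of $V_i$. A \emph{random} vertex $r\in V_R$ has at least two successors, and moves to each successor $u$ with a rational probability $p(r,u)>0$. We call this a \emph{random move}.

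Let $n=|V|$, and let $W\ge1$ bound the absolute values of the weights. Let $p\le 1/2$ be the least transition probability, with $p=1/2$ if $V_R=\emptyset$. Numbers are written in binary.

\paragraph{Strategies and payoffs.}
A strategy of Player~$i$ maps every history ending in $V_i$ to a successor of its last vertex. For a play, $\MP_i$ is the limit inferior of the averages of $w_i$. The \emph{payoff} of a profile $(\sigma_0,\sigma_1)$ from $v$ is
\[
U_v(\sigma_0,\sigma_1)=(\mathbb{E}\,\MP_0,\ \mathbb{E}\,\MP_1).
\]
We always write payoffs as $z=(x,y)$, so $x$ is the leader's and $y$ is the follower's. For a history $h$ of positive probability, $z_h=(x_h,y_h)$ is the payoff conditioned on $h$. A function on vertices is applied to a history through its last vertex.

\paragraph{Adversarial Stackelberg value.}
Fix $v$. For $\epsilon\ge0$, let $\BR^\epsilon(\sigma_0)$ be the set of strategies of Player~1 whose payoff from $v$ against $\sigma_0$ is within $\epsilon$ of the supremum of his payoffs. Following~\cite{FGR},
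\[
\ASV(v)=\sup_{\sigma_0}\ \sup_{\epsilon\ge0:\ \BR^\epsilon(\sigma_0)\ne\emptyset}\ \inf_{\sigma_1\in\BR^\epsilon(\sigma_0)}\mathbb{E}\,\MP_0 .
\]
In~\cite{FGR}, responses must be near-optimal from all initial vertices at once. This gives the same value, since $\sigma_0$ can be made memoryless on histories that start elsewhere.

\paragraph{Zero-sum games.}
We use the following classical result~\cite{LL,Bierth}. For every weight function $w$ there are values $\mathrm{val}(v)$ and memoryless strategies $\sigma_0,\sigma_1$ with two properties. From every $v$, the strategy $\sigma_1$ ensures that the expected limit inferior of the averages of $w$ is at least $\mathrm{val}(v)$. From every $v$, the strategy $\sigma_0$ ensures that their expected limit superior is at most $\mathrm{val}(v)$. Both guarantees also hold against randomized opponents.

\paragraph{End components.}
An \emph{end component} is a nonempty set $C\subseteq V$ that induces a strongly connected graph with at least one edge and contains all successors of its random vertices. It is \emph{branching} if it contains a random vertex. The maximal end components contained in a set $U$ are pairwise disjoint. An edge is \emph{$U$-internal} if both its ends lie in the same one of them.

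A \emph{frequency} on $C$ is a probability distribution on the edges inside $C$ that is balanced at each vertex and splits at each random vertex according to its transition probabilities. Let $P(C)\subseteq\R^2$ be the polygon of the averages of $(w_0,w_1)$ under frequencies.

\begin{proposition}\label{prop:ec}
\begin{enumerate}
\item Under any profile, almost surely the vertices visited infinitely often form an end component $M$, and $(\MP_0,\MP_1)$ is componentwise at most some point of $P(M)$.
\item For $v\in C$ and $z\in P(C)$, some profile from $v$ stays in $C$ and has mean-payoffs $z$ almost surely. If $C$ is branching, it makes infinitely many random moves.
\item The players can jointly go from any vertex of $C$ to any other, inside $C$, in at most $np^{-n}$ expected steps.
\item Under any profile started in $U$, the expected number of edges that are not $U$-internal, up to and including the first edge leaving $U$, is at most $D=(n+1)p^{-n}$.
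\end{enumerate}
\end{proposition}

\section{Adversarial Stackelberg value for stochastic mean-payoff games}\label{sec:approx}

\paragraph{Threats.}
Write $(x,y)\preceq(x',y')$ if $y<y'$, or if $y=y'$ and $x\ge x'$. This total order is the preference of an adversarial follower. It is preserved by countable convex combinations.

\begin{lemma}\label{lem:threat}
There are memoryless strategies $\sigma_0^*,\sigma_1^*$, with payoffs $z^*(v)=(\kappa(v),\nu(v))$, such that for all $v,\sigma_0,\sigma_1$,
\[
U_v(\sigma_0^*,\sigma_1)\preceq z^*(v)\preceq U_v(\sigma_0,\sigma_1^*).
\]
There is also a memoryless profile $\pi^\sharp$ whose payoff $z^\sharp(v)$ is $\preceq$-greatest among all payoffs from $v$, for every $v$. Both $z^*$ and $z^\sharp$ are rational and computable in exponential time.
\end{lemma}
\begin{proof}
One memoryless pair is optimal for $w_1-\delta w_0$ along a sequence $\delta\downarrow0$. The value of that zero-sum game is then $\nu-\delta\kappa$. On every play, $\MP_1-\delta\MP_0$ lies between the limit inferior and the limit superior of the averages of $w_1-\delta w_0$. So every payoff against $\sigma_0^*$ satisfies $y-\delta x\le\nu(v)-\delta\kappa(v)$ along the sequence, and every payoff against $\sigma_1^*$ satisfies the reverse inequality. This proves the first claim.

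For the second claim, give all of $V_0$ to Player~1. Both vectors can be found by enumerating memoryless profiles.
\end{proof}

Let $\mu(v)$ be the second coordinate of $z^\sharp(v)$. It is the most that the follower can receive from $v$. By Proposition~\ref{prop:ec}(3) it is constant on an end component $C$, and we write $\mu(C)$.

A profile is \emph{safe} if $z_h\succeq z^*(h)$ for every history $h$ of positive probability. Both $(\sigma_0^*,\sigma_1^*)$ and $\pi^\sharp$ are safe.

\begin{lemma}\label{lem:safe}
$\ASV(v)$ is the supremum of $x$ over the payoffs $(x,y)$ of safe profiles from $v$. For $\ASV(v)\ge x$, it is enough that the safety condition hold at histories ending in $V_1$.
\end{lemma}
\begin{proof}
Let $(\sigma_0,\sigma_1)$ have payoff $(x,y)$ and satisfy the condition at histories ending in $V_1$. Let Player~0 follow $\sigma_0$ until Player~1 departs from $\sigma_1$, and play $\sigma_0^*$ afterwards. A first departure at $h$ yields a conditional payoff $\preceq z^*(h)\preceq z_h$. Summing over first departures, every response yields a payoff $\preceq(x,y)$. Hence $\sigma_1$ is a best response, and every best response gives Player~0 at least $x$.

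Conversely, let $\sigma_1\in\BR^\epsilon(\sigma_0)$ with $\epsilon\ge0$. Let $\sigma_1'$ follow $\sigma_1$ until the first history with $z_h\prec z^*(h)$, and play $\sigma_1^*$ afterwards. The safety condition holds from the switch onwards. At earlier histories, the conditional payoff has not decreased for $\preceq$. So $(\sigma_0,\sigma_1')$ is safe and $\sigma_1'\in\BR^\epsilon(\sigma_0)$. The infimum in the definition of $\ASV$ is therefore at most the leader's payoff in a safe profile.
\end{proof}

\paragraph{Witnesses.}
The following payoffs are called \emph{final} at $v$:
\begin{itemize}
\item $z^*(v)$ and $z^\sharp(v)$;
\item any $(x,y)\in P(C)$, where $C\ni v$ is an end component and $t=\max_C\nu$, provided that either $y>t$, or $y=t<\mu(C)$ and $C$ is branching.
\end{itemize}

A \emph{plan} from $v$ is a tree of histories starting at $v$. An inner node has one child if it ends in $V_0\cup V_1$, and all possible children if it ends in $V_R$. A leaf is labelled by a payoff that is final at its last vertex. An infinite branch is labelled by its mean-payoffs. With $z_h$ the expected label given $h$, we require
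\[
y_h>\nu(h)\qquad\text{at every inner node }h .
\]
A \emph{witness} is a finite plan. A \emph{stretch} is a maximal path of the tree without a random move. The payoff $z_h$ is constant along a stretch.

In every plan, $z_h\in[-W,W]^2$ and $\nu(h)\le y_h\le\mu(h)$. Replacing subtrees by plans with no smaller $y$ gives a plan again. In particular, we may \emph{truncate} a plan at any set of nodes by placing leaves labelled $z^\sharp$.

\begin{lemma}\label{lem:plans}
\begin{enumerate}
\item In a plan, for almost every infinite branch, the label is componentwise at most a payoff that is final at all vertices visited infinitely often.
\item For every safe profile there is a plan with no infinite stretch and with no smaller $x$.
\item If a witness from $v$ has payoff $(x,y)$, then $\ASV(v)\ge x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(X,Y)$ be the label, $M$ the end component of the branch, and $t=\max_M\nu$. By martingale convergence, $z_h\to(X,Y)$ almost surely, so $Y\ge t$. If $M$ is not branching, then $z_h$ is eventually constant and $Y>t$. In any case $\mu(M)\ge y_h>t$ at a node whose vertex attains $t$. So the point of $P(M)$ given by Proposition~\ref{prop:ec}(1) is final.

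(2) Cut the tree of the profile at the first histories with $y_h=\nu(h)$, and label them $z^*(h)$. Safety gives $x_h\le\kappa(h)$ there. So $x$ does not decrease and no $y_h$ changes. An infinite stretch has positive probability, so by (1) it can be cut and given a final label that dominates its payoff.

(3) We show that for each final $(x,y)$ and each $\eta>0$, some safe profile has payoff at least $(x-2W\eta,y)$. Playing these profiles at the leaves gives a safe profile, and Lemma~\ref{lem:safe} concludes.

The claim is clear for $z^*$ and $z^\sharp$. When $y>t$ it follows from Proposition~\ref{prop:ec}(2). When $y=t<\mu(C)$, take the same profile and enumerate its histories $h_1,h_2,\dots$. Choose an extension $g_i$ of $h_i$ with positive probability at most $\eta2^{-i}$, and switch to $\pi^\sharp$ on first meeting some $g_i$. The switch has total probability at most $\eta$. It has positive probability from every history that precedes it, so $y_h>t$ at those histories.
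\end{proof}

\paragraph{Lotteries inside an end component.}
A plan may linger for a long time in a branching end component, using the random moves to run a lottery between continuations. We need to run such lotteries faster. The difficulty is that some continuations give the follower too little for him to accept every vertex of the component.

Call a pair $(u,y)$ \emph{remote in $C$} if $C$ contains a path with $n+1$ random moves, whose last edge is a random move into $u$, and whose vertices before that last occurrence of $u$ satisfy $\nu\le y$. This property is preserved when $y$ increases.

\begin{lemma}\label{lem:lottery}
Let $C$ be a branching end component, $v\in C$ and $0<\eta<1$. For $i=1,2,3$, let $\Pi_i$ be a witness from $u_i$ with payoff $(x_i,y_i)$, where $(u_i,y_i)$ is remote in $C$. Let $(x,y)=\sum_i m_i(x_i,y_i)$ be a convex combination with $y>\max_C\nu$.

Then some witness from $v$ has payoff at least $(x-10W\eta,\,y)$, and reaches a leaf or a copy of some $\Pi_i$ within $L=(p^{-n}/\eta)^{O(1)}$ random moves.
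\end{lemma}
\begin{proof}
Assume $y_1\le y_2\le y_3$. The path showing that $(u_i,y_i)$ is remote repeats a random vertex. So its vertices support a simple cycle through a random vertex, which is followed with a probability in $[p^n,1-p]$. Repeat this cycle until the probability is at most $\eta$. Then take a simple path, within the same vertices, to the last random vertex, and move into $u_i$. We obtain a path $\rho_i$ with probability $\pi_i\in[\eta p^{2n},\eta]$. It ends with a random move, and $\nu\le y_i$ before its end.

An \emph{$i$-attempt} travels inside $C$ to the start of $\rho_i$ and tries to follow $\rho_i$. On success it continues with $\Pi_i$. On failure the play is still in $C$. We make $k_1$ $1$-attempts, then $k_2$ $2$-attempts, then $k_3$ $3$-attempts. If all fail, we place a leaf labelled $z^\sharp$.

Choose each $k_i$ in turn as large as possible, subject to the probability of entering $\Pi_i$ being at most $(1-\eta)m_i$. Each attempt is made with probability at least $\eta$, so $k_i\le1/(\eta\pi_i)$. One more attempt would add at most $\eta$. So the leaf $z^\sharp$ has probability between $\eta$ and $4\eta$. As $y_i\le\mu(C)$, the payoff is at least $(x-8W\eta,y)$.

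We check the inner nodes. While travelling, the remaining outcomes are those with the largest follower payoffs, so $y_h\ge y>\max_C\nu$. On $\rho_i$, before its end, $y_h$ is a mixture of values at least $y_i$, with positive weight on $\mu(C)$. Since $\nu(h)\le y_i$ and $\nu(h)<\mu(C)$, we get $y_h>\nu(h)$.

The expected number of random moves spent in attempts is $(p^{-n}/\eta)^{O(1)}$. Truncate the attempts after $1/\eta$ times that many moves. By Markov's inequality, this costs the leader at most another $2W\eta$.
\end{proof}

\paragraph{Small witnesses.}

\begin{theorem}\label{thm:small}
For $0<\epsilon\le1$, there is a witness from $v$ of depth at most a computable bound $(Wp^{-n^3}/\epsilon)^{O(1)}$ with $x\ge\ASV(v)-\epsilon$. In particular, $\ASV(v)>c$ if and only if some witness from $v$ has $x>c$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:safe} and~\ref{lem:plans}, take a plan with no infinite stretch and $x\ge\ASV(v)-\epsilon/3$. We divide its branches into \emph{episodes}, bound the expected number of episodes, and shorten each of them. Put $K=n(n+1)$.

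\emph{Episodes.} Consider an episode starting at an inner node $h$. Its \emph{domain} is $U=\{u:\nu(u)<y_h\}$, which contains the last vertex of $h$. If that vertex lies in no branching end component of $U$, the episode ends at the first leaf or just after the first random move, whichever comes first.

Otherwise, let $C$ be the maximal end component of $U$ containing that vertex. An \emph{exit} is a node below $h$ that is a leaf or ends outside $C$. A node $g$ at or below $h$, with no exit strictly before it, is \emph{ripe} if both of the following hold:
\begin{itemize}
\item either $g=h$, or $g$ is reached by a random move and its last vertex and $y_g$ form a remote pair in $C$;
\item some exit lies at most $K$ random moves below $g$, possibly at $g$ itself.
\end{itemize}
The episode runs to the first ripe node. It then continues until the first exit or until $K+1$ further random moves have been made. On a branch without a ripe node, it never ends.

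Every branch with an exit has a ripe node. To see this, call $h$ and the nodes reached by random moves \emph{entries}, and start at the last entry $g$ at or before the first exit. Suppose $g\ne h$ and its pair is not remote. If $h$ is fewer than $n+1$ random moves back, jump to $h$. Otherwise some node $g'$ within the last $n+1$ random moves has $\nu(g')>y_g$. Jump to the last entry at or before $g'$. Its follower payoff is $y_{g'}>\nu(g')$, so the nonempty set $\{u:\nu(u)\le y_g\}$ grows strictly. After at most $n$ jumps, hence at most $K$ random moves, we reach a ripe node. Consequently, an episode that never ends stays in $C$.

\emph{Counting episodes.} With conditional probability at least $p^K$, an episode with domain $U$ either is the last of its branch or uses an edge that is not $U$-internal. For the first kind of episode this is certain. For the second, it follows from the definition of ripe nodes.

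The domains form a chain of at most $n$ sets. Let $E_U$ be the expected number of episodes with domain $U$, and $E_{>U}$ the expected number with a larger domain. Consider a maximal sequence of consecutive episodes whose domains are contained in $U$. It stays in $U$, except possibly at its last node. The expected number of such sequences is at most $1+E_{>U}$. So Proposition~\ref{prop:ec}(4) gives
\[
p^KE_U\le1+D(1+E_{>U}).
\]
By downward induction along the chain, the expected number of episodes is at most
\[
T=\bigl(1+(D+1)p^{-K}\bigr)^n=p^{-O(n^3)}.
\]

\emph{Shortening episodes.} Fix $\eta$, and let $L$ be as in Lemma~\ref{lem:lottery}. We prove the following by induction on $j$. For each node $h$ that starts an episode or is a leaf, there is a witness from its last vertex with at most $j(L+K+1)$ random moves per branch, with $y\ge y_h$, and with
\[
x\ge x_h-2W\Pr(\text{more than $j$ episodes from }h\mid h)-10Wj\eta .
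\]
Leaves are kept. For $j=0$ we truncate at $h$.

Let $j>0$. If the episode is of the first kind, or if $h$ is ripe, we keep the episode and attach the witnesses for $j-1$ at its ends. Otherwise, we do the same below each first ripe node $g$. This gives a witness from the last vertex of $g$ whose pair is remote.

Almost every branch on which the episode never ends settles in a branching end component $M\subseteq C$. By Lemma~\ref{lem:plans}(1), its label is dominated by a payoff that is final throughout $M$. Place this payoff at a successor of a random vertex of $M$. This is a one-leaf witness, and its pair is remote because its second coordinate is at least $\max_M\nu$.

Average the payoffs of the witnesses at ripe nodes and the labels of these infinite branches. The average has second coordinate at least $y_h>\max_C\nu$. The mean of a bounded random vector lies in the convex hull of its values on any set of probability one. By Carath\'eodory's theorem, three values suffice. Replace any labels among them by the dominating one-leaf witnesses, and apply Lemma~\ref{lem:lottery}. This completes the induction.

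Take $j=\lceil6WT/\epsilon\rceil$ and $\eta=\epsilon/(30Wj)$. By Markov's inequality, the loss at the root is at most $2\epsilon/3$. Finally, delete the cycles inside each stretch of the resulting witness. This changes no payoff and leaves at most $n$ edges per stretch.
\end{proof}

\paragraph{Computing the $\ASV$.}

\begin{theorem}\label{thm:approx}
Given a stochastic mean-payoff game $\G$, a vertex $v$ and a rational $\epsilon>0$, one can compute a rational $\xi$ with
\[
\ASV(v)-\epsilon\le\xi\le\ASV(v)
\]
in time exponential in the binary size of the input. If no random vertex lies on a cycle, then $\ASV(v)$ is rational and can be computed exactly.
\end{theorem}
\begin{proof}
Assume $\epsilon\le1$. Let $N$ be the depth bound of Theorem~\ref{thm:small} for $\epsilon/2$, and let $\zeta=\epsilon/(2N+2)$. Let $\xi$ range over the multiples of $\zeta$ in $[-W-1,W]$.

Let $f_0(u,\xi)$ be the largest $y$ in a final payoff at $u$ with $x\ge\xi$, or $-\infty$ if there is none. It is computed with one linear program per end component. For $d\ge1$, put
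\[
f'_d(u,\xi)=
\begin{cases}
\max\{f_{d-1}(u',\xi):(u,u')\in E\} & u\notin V_R,\\[2pt]
\max\bigl\{\sum_{u'}p(u,u')f_{d-1}(u',\xi_{u'}):\sum_{u'}p(u,u')\xi_{u'}\ge\xi\bigr\} & u\in V_R .
\end{cases}
\]
Set $f_d=\max(f_0,f'_d)$ where $f'_d(u,\xi)>\nu(u)$, and $f_d=f_0$ elsewhere.

By induction, a finite entry $f_d(u,\xi)$ is the follower's payoff in a witness with $x\ge\xi$. Conversely, a witness of depth at most $d$ with payoff $(x,y)$ gives $f_d(u,\xi)\ge y$ whenever $\xi\le x-d\zeta$. Indeed, rounding down at the children of a random vertex loses at most $\zeta$.

Output the largest $\xi$ with $f_N(v,\xi)>-\infty$. It is correct by Lemma~\ref{lem:plans}(3) and Theorem~\ref{thm:small}. The number of entries, the number of candidates for each entry, and their bit lengths are all at most exponential.

If no random vertex lies on a cycle, every branch has at most $n$ random moves. By Lemma~\ref{lem:plans} and deletion of cycles, witnesses of depth at most $(n+1)^2$ suffice. There are finitely many such trees. For each tree, the conditions on the labels are expressible in $\langle\R,+,\le\rangle$. Quantifier elimination~\cite{FR} gives the supremum of $x$.
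\end{proof}

\section{The threshold problem for stochastic mean-payoff games}\label{sec:undec}

A \emph{sink} with payoff $z$ is a vertex whose only edge is a loop of weight $z$. A game is \emph{stopping} if every profile reaches a sink almost surely.

\begin{theorem}\label{thm:undec}
Given a stochastic mean-payoff game, a vertex $v$ and $c\in\mathbb{Q}$, deciding $\ASV(v)>c$ is $\Sigma^0_1$-complete, and deciding $\ASV(v)\ge c$ is $\Pi^0_1$-complete. Hardness holds for stopping games in which Player~1 makes at most two choices in any play.
\end{theorem}

Membership follows from Theorem~\ref{thm:approx}. For hardness, we reduce from the halting problem for two-counter machines~\cite{Minsky}.

We represent a counter by branches of the game tree, one per token. The follower's constraint makes the leader match each decrement with a token. She pays whenever she declares a counter empty, so she postpones this while tokens remain. The value of such a game is a lacunary series that records the run of the machine. We then combine six games whose series cancel, leaving a rational number.

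Throughout, we fix
\[
q=\tfrac1{10},\qquad G=20,\qquad\Lambda=10^5,\qquad N_{2k}=10000\cdot2^k,\qquad N_{2k+1}=14000\cdot2^k .
\]
Note that $N_{j+2}=2N_j$.

\paragraph{Timers.}
A \emph{timer} is a finite automaton with counters $(s,r)$, where $s=\pm1$ is the \emph{sign} and $r\in\{1,2,3\}$ is the \emph{rank}. Each state is attached to a counter and has two transitions. A \emph{take} removes a token from that counter and lasts one time unit. A \emph{tick} lasts $G$ time units and has a \emph{cost} in $[10^{-4},10^3]$. A transition may create up to $4000$ tokens, which are born when it ends.

The \emph{true run} starts at time $N_0$ with empty counters. It takes whenever the current counter is nonempty, and ticks otherwise. A \emph{phase} is a maximal sequence of takes together with the following tick. We require two conditions.
\begin{itemize}
\item[(T1)] A take leads to a state with the same counter and the same tick cost. It creates tokens only in counters of the opposite sign.
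\item[(T2)] In the true run, every phase is finite and every token is eventually taken. When a phase on $(s,r)$ starts, the counters $(s,r')$ with $r'<r$ are empty.
\end{itemize}

Fix a deterministic two-counter machine $\mathcal M$. Let $c_j,c'_j$ be its counters after $j$ steps from $(0,0)$. A step changes at most one counter, by one, and the machine idles after halting. Put
\[
d_{j,0}=0,\qquad d_{j,1}=G+c_j,\qquad d_{j,2}=2G+c_j+c'_j .
\]

We use three timers. Their true runs are divided into \emph{rounds} $-1,0,1,\dots$. A round empties the counters of one sign in order of increasing rank, and signs alternate. We may prescribe the parity $e$ of the negative rounds.
\begin{itemize}
\item The \emph{plain} timer ticks at the times $N_j$. Round $j$ ends with the tick at $N_{j+1}$.
\item The \emph{full timer of kind I} ticks at the times $N_j+d_{j,m}$, for $m=0,1,2$. Round $j$ ends with the tick at $N_{j+1}$.
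\item The \emph{full timer of kind II} has the same ticks. Round $j$ ends with the tick at $N_{j+1}+d_{j+1,2}$.
\end{itemize}
The phase that ends with the tick at $N_{j+1}$ is the \emph{long phase} of round $j$. Its rank is $3$ for kind I, and $1$ for the other two timers.

These timers can be constructed from $\mathcal M$ as follows. In a full timer, the short phases have $c_j$ and $c'_j$ takes, and the long phase has $\ell_j=N_{j+1}-N_j-3G-c_j-c'_j$ takes. With $\rho_j=3/2$ for even $j$ and $\rho_j=4/3$ for odd $j$,
\[
\ell_{j+1}=\ell_j+(\rho_j-1)(\ell_j+c_j+c'_j)+3G(\rho_j-1)-(c_{j+1}-c_j)-(c'_{j+1}-c'_j).
\]
Each take creates a token of the same rank and the opposite sign. Every second take of an even round, and every third take of an odd round, creates an extra token for the next long phase.

The control sees which short phases are empty, so it can simulate one step of $\mathcal M$ per round and remember the last few counter changes. It withholds the first token destined for each short phase, to allow a decrement. The last tick of the round adds the bounded balance still due to each counter. For the long phase this balance is at least $15$, for either kind.

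Round $-1$ has no takes and loads the counters for round $0$. The plain timer is built in the same way from $\ell_j=N_{j+1}-N_j-G$, and its balance is at least $6$.

\paragraph{From timers to games.}
Fix an \emph{offset} $o\in\{0,7\Lambda\}$. The \emph{price} of counter $(+1,r)$ is $o+(3+r)\Lambda$, and that of $(-1,r)$ is $o+(4-r)\Lambda$.

The game starts at a \emph{gate}, owned by Player~1. He either leaves for a sink $(-1,0)$, or enters. If he enters, the play goes to the initial state of the timer with probability $q^{N_0}$, and otherwise to a sink $(0,0)$.

At each state, Player~0 chooses freely between take and tick. After a transition of duration $d$, a random vertex moves to the next state with probability $q^d$. Otherwise it moves to one of finitely many \emph{side branches}, uniformly. Thus the state at time $t$ is reached with probability $q^t$. Each side branch is a separate copy of a game. By scaling its weights, we can make its payoff count with any prescribed positive rational multiple of $q^t$.

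One side branch is a sink that records the transition. There is one more for each token created, counted with the factor $q^{\text{birth time}}$. In a token's branch, Player~0 either \emph{fires} it, by moving to a sink, or waits one time unit. Waiting returns to the same choice with probability $q$, and otherwise ends in a sink $(0,0)$.

For a counter of sign $s$ and price $\pi$, we choose the sinks so that events at time $t$ contribute
\[
\text{take: }q^t s\,(\pi,-1),\qquad\text{firing: }q^t s\,(-\pi,1),\qquad\text{tick: }q^t(-\text{cost},0).
\]
A strategy of Player~0 is a run of the control, not necessarily the true one, together with a firing time or ``never'' for each token.

We need two extensions. In a \emph{stoppable} timer, Player~0 may stop the control just after a tick that ends a negative round. Stopping at time $t$ contributes $q^t(-\omega,1)$, for a fixed $\omega\in[0,7\Lambda]$. Tokens already created may still be fired.

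We also allow \emph{special} tokens in positive counters. They are an idealization, implemented below by stoppable timers. A special token can be fired only at certain \emph{dates}, none before its birth. Firing it at $t$ adds to $x$ a \emph{bonus} in $[0,2q^t]$, which is nonincreasing in $t$. We require one more condition.
\begin{itemize}
\item[(T3)] In the true run, a special token already exists at the start of the phase preceding its own. Its first date after the tick of that preceding phase is the time of a take in its own phase. These times are distinct for distinct special tokens.
\end{itemize}

The \emph{honest} strategy follows the true run, never stops, and fires one token of the current phase at each take. It fires special tokens at the dates in (T3). Takes and firings cancel, so its payoff is $(x^*,0)$, where $x^*$ is the total bonus minus $\sum_{\text{ticks}}\text{cost}\cdot q^t$. The next lemma allows real costs.

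\begin{lemma}\label{lem:rigid}
Suppose Player~1 enters, and a strategy of Player~0 has a payoff $(x,y)$ with $x+\lambda y>x^*$ for both $\lambda=o$ and $\lambda=o+7\Lambda$. Then the strategy stops. Until then it follows the true run, and the tokens of each completed phase are fired one at each take of that phase.
\end{lemma}
\begin{proof}
The hypothesis holds for all $\lambda\in[o,o+7\Lambda]$. We prove by induction on the phases that, unless it has already stopped, the strategy follows the true run through the phase and satisfies three properties:
\begin{itemize}
\item it fires the tokens of the phase one at each take;
\item it earns at most the honest bonus on these tokens;
\item it fires no token of a later phase at or before the tick of this phase.
\end{itemize}

Let the phase start at $t_0$ with $k$ tokens, so that its true tick is at $t_1=t_0+k$. Let $s$, $\lambda$ and $c$ be its sign, price and tick cost. Let $t\in[t_0,\infty]$ be the time at which the strategy next ticks.

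Call a token \emph{foreign} if it is created before that tick and belongs neither to this phase nor to an earlier one. Let $F$ be the sum of $q^u$ over the firing times $u$ of foreign tokens.

By induction, the earlier phases contribute $0$ to $y$, and at most their honest amount to $x$. The remaining contributions to $x+\lambda y$ are as follows.
\begin{itemize}
\item The takes and tokens of this phase contribute only bonuses. By (T3) and the third induction property, these total at most their honest amount.
\item By (T1) and (T2), a foreign token has the opposite sign or a higher rank. Firing it at $u$ contributes at most $(2-\Lambda)q^u$. So foreign tokens contribute at most $-\Lambda F/2$.
\item The tick contributes $-cq^t$.
\item Everything else starts, or is born, at time $t+G$ or later. There are at most $4002$ such items per time unit, and one starting at $u$ contributes at most $15\Lambda q^u$ in absolute value. The total is at most $10^{-5}q^t$ in absolute value. The same bound holds for their contribution to $y$.
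\end{itemize}
Apart from the earlier phases and the bonus of this phase, the honest strategy earns at least $-(c+10^{-5})q^{t_1}$. Applying the hypothesis at $\lambda\pm\Lambda$ gives
\begin{equation}\label{eq:lagrange}
\Lambda|y|+\Lambda F/2+cq^t\le cq^{t_1}+10^{-5}(q^t+q^{t_1}).
\end{equation}
Since $c\ge10^{-4}$, this excludes $t<t_1$. Since $c\le10^3$, it then gives $|y|+F\le q^{t_1}/25$. In particular, no foreign token is fired at or before $t_1$.

Let $S$ be the sum of $q^{u-t_1}$ over the firing times $u$ of the tokens of this phase. They and the takes contribute $s\,(Sq^{t_1}-\sum_{t_0\le u<t}q^u)$ to $y$. Therefore
\[
\Bigl|S-\sum_{t_0\le u<t}q^{u-t_1}\Bigr|\le\frac1{20}.
\]
So $S=(10+10^2+\dots+10^k)+\delta$ with $-1/20\le\delta<2$, and $\delta>0$ if $t>t_1$.

Now $S$ is a sum of at most $k$ integer powers of ten, so its decimal digit sum is at most $k$. If $\delta>0$, the digit sum exceeds $k$. If $\delta<0$, then either $k=0$ and $S<0$, or $S$ has the form $1\cdots109.9\cdots$ and its digit sum again exceeds $k$. Hence $\delta=0$ and $t=t_1$. The digit sum is exactly $k$, so there are no carries, and the firing times are $t_0,\dots,t_1-1$. This completes the induction.

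If the strategy never stopped, we would get $y=0$ and $x\le x^*$, contrary to the hypothesis.
\end{proof}

\paragraph{Nested timers.}
An \emph{inner} timer has offset $7\Lambda$, tick costs $1$ and no special tokens. Its \emph{ideal payoffs} are $(x^*,0)$ and, if it is stoppable, the payoffs obtained by playing honestly until a permitted stop and firing nothing more.

\begin{lemma}\label{lem:inner}
Let $(x,y)$ be a payoff from the gate of an inner timer, with $y\ge0$. Some ideal payoff $(x',y')$ satisfies $x+\lambda y\le x'+\lambda y'$ for all $\lambda\in[0,7\Lambda]$.
\end{lemma}
\begin{proof}
If $x+7\Lambda y\le x^*$, take $(x^*,0)$. This covers the case where Player~1 leaves, since $x^*\ge-1$.

Otherwise Lemma~\ref{lem:rigid} applies, because $y\ge0$. So the strategy follows the true run and stops at the end of a negative round. All remaining tokens are positive and have price above $7\Lambda$. Firing them can only decrease $x+\lambda y$.
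\end{proof}

\paragraph{Six games whose series cancel.}
Put
\[
a_j=\sum_{m=0}^2q^{N_j+d_{j,m}},\qquad b_j=q^{N_j},\qquad a=\sum_{j\ge0}a_j,\qquad b=\sum_{j\ge0}b_j,
\]
and write $a_{<j},b_{<j}$ for partial sums. With costs $1$, a full timer has $x^*=-a$ and a plain timer has $x^*=-b$. Let
\[
A=\frac{q^{N_0}}{1-q^G},\qquad B=10^{-3}.
\]
We define six \emph{outer} timers, all with offset $0$ and not stoppable. For each, we compute the honest payoff when its inner timers are restricted to ideal payoffs.

\emph{The product.} Take a full timer, but charge nothing for its ticks. Give each take two more side branches, a sink $(B,0)$ and a plain inner timer that is not stoppable. Count both with the factor $q^t(1-q)/(1-q^G)$. In every run of the control, takes and ticks tile the time axis from $N_0$, so
\[
(1-q)\sum_{\text{takes}}q^t+(1-q^G)\sum_{\text{ticks}}q^t=q^{N_0}.
\]
The new branches thus contribute $(B-b)(A-\sum_{\text{ticks}}q^t)$ to $x$. Up to an additive constant, this is a timer with tick cost $B-b\in[10^{-4},10^{-3}]$. Its honest payoff is
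\[
(A-a)(B-b).
\]

\emph{Four hosts.} For each parity $e\in\{0,1\}$ we use a full host of kind I and a plain host, both with tick cost $B$. For every $j\ge1$ with $j\equiv e\pmod2$, they start \emph{children} as follows:
\begin{itemize}
\item the full host starts a plain child at each of its ticks $N_j+d_{j,m}$;
\item the plain host starts a full child of kind II at its tick $N_j$.
\end{itemize}
A child is a stoppable inner timer of parity $e$, placed in a side branch with factor $q^t$, where $t$ is the time of the tick. Its parameter $\omega$ is the price of the host's positive long-phase counter. The child replaces one ordinary token of the host's long phase in round $j+1$, which is subtracted from the balance. All the ticks available within one phase start the same children.

With ideal payoffs, a child is exactly a special token together with an increase of the tick cost by $b$ or $a$. Its dates are its stopping times, and its bonus is the cost of the ticks that stopping avoids.

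We check (T3). Measured from its start, a child can stop at $N_k+G$ if it is plain, and at $N_k+d_{k,2}+G$ if it is full, for $k\equiv j-1\pmod2$. Directly from the definition of the $N_j$, each of
\[
N_{j+1}-N_j-N_{j-3}\ \ (j\ge3),\qquad N_j+N_{j-1}-N_{j+1},\qquad N_{j+2}-N_j-N_{j-1}
\]
is at least $N_j/20$. The terms $d$ and $G$ involved total at most $5G+2j+1<N_j/20$. So the dates with $k\le j-3$ precede $N_{j+1}$, and the date with $k=j-1$ falls on a take of the long phase of round $j+1$. The three children of a full host have distinct such dates, and they exist before the preceding phase starts. The child of a plain host is born at the start of round $j$, which is the preceding phase. Thus (T3) holds.

An honest child stops at $k=j-1$, having paid $b_{<j}$ if it is plain and $a_{<j}$ if it is full. The four honest payoffs therefore sum to
\[
-2B(a+b)-\sum_j(a_jb_{<j}+b_ja_{<j}).
\]
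Adding the product cancels all off-diagonal terms of $ab$ and leaves
\begin{equation}\label{eq:five}
AB-3Ba-(A+2B)b+\sum_ja_jb_j .
\end{equation}

\emph{The payer.} Since $2N_j=N_{j+2}$, the diagonal terms satisfy
\[
\sum_ja_jb_j=\sum_{j\ge2}\sum_{m=0}^2q^{N_j+d_{j-2,m}} .
\]
Each of these terms lies within two time units of a tick. Let the sixth game be a full timer of kind I. Its tick at $N_j+d_{j,m}$ has cost $1$ for $j\le1$, and for $j\ge2$ it has cost
\[
q^{d_{j-2,m}-d_{j,m}}-3B-\mathbf{1}_{m=0}\,(A+2B).
\]
This cost lies in $[4\cdot10^{-3},100]$, and the control knows it at the start of the phase. Adding the honest payoff of the payer to~\eqref{eq:five} gives
\[
c=AB-(1+3B)(a_0+a_1)-(A+2B)(b_0+b_1).
\]
This is a rational number, computable from the first step of $\mathcal M$.

Finally, fix $\theta\in\{1/2,2\}$. Once the payer's control has seen $\mathcal M$ halt, multiply the costs of all later phases by $\theta$. Let $X$ be the sum of the six honest payoffs. If $\mathcal M$ does not halt, then $X=c$. If it halts, then $X>c$ for $\theta=1/2$, and $X<c$ for $\theta=2$.

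\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $v$ be a random vertex that chooses uniformly among the six outer gates, and multiply all weights by $6$. The game is stopping, and a play meets at most two gates. It remains to prove $\ASV(v)=X$.

At every gate $\nu=0$. Indeed, Player~1 can leave, and Player~0 can keep his payoff at $0$ by always ticking, never firing and never stopping.

\emph{Upper bound.} A safe profile has $y\ge0$ at every gate that it reaches. Consider an outer gate, with payoff $(x,y)$ and honest payoff $x^*$. If Player~1 leaves, then $x=-1\le x^*$.

Otherwise, replace the payoff of each inner timer by the ideal payoff given by Lemma~\ref{lem:inner}. We obtain a strategy in the idealized outer timer whose payoff $(x',y')$ satisfies $x+\lambda y\le x'+\lambda y'$ for $\lambda\in[0,7\Lambda]$. The outer timer cannot stop. So Lemma~\ref{lem:rigid} gives $x'+\lambda y'\le x^*$ for some $\lambda\in\{0,7\Lambda\}$. As $y\ge0$, we get $x\le x^*$. By Lemma~\ref{lem:safe}, $\ASV(v)\le X$.

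\emph{Lower bound.} Let Player~1 always enter. Let Player~0 play honestly, stopping each child at its date from (T3). The leader's payoff is $X$. At each gate, either $y>0$, or $y=0$ and the timer fires infinitely many negative tokens.

Now cancel all firings of negative tokens at histories longer than $H$. This makes $y>0$ at every gate reached, so Lemma~\ref{lem:safe} applies. The game is stopping, so the leader's payoff tends to $X$ as $H\to\infty$. Hence $\ASV(v)\ge X$.

Thus for $\theta=1/2$, $\ASV(v)>c$ if and only if $\mathcal M$ halts. For $\theta=2$, $\ASV(v)\ge c$ if and only if $\mathcal M$ does not halt. The weights can be made integral by a common scaling.
\end{proof}

\paragraph{Variants.}

\begin{corollary}\label{cor:variants}
For stopping games, both threshold problems remain undecidable if the follower's ties between best responses are broken in favor of the leader. They also remain undecidable if the leader may commit to a randomized (behavioral) strategy. Moreover, $\ASV(v)$ can be irrational.
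\end{corollary}
\begin{proof}
The upper bound above uses only $y\ge0$ at the gates reached, which holds under any best response. The lower bound comes from Lemma~\ref{lem:safe}, whose construction provides exact best responses. So tie-breaking does not affect the value of these games.

For randomized commitments, add a sink $(-M,-M)$, where $M$ exceeds all absolute weights. Give each choice of Player~0 to Player~1, and follow it by a vertex where Player~0 may either continue or \emph{veto} by moving to this sink. Gates still have $\nu=0$, and the other choices of Player~1 have $\nu=-M$. The proof of Lemma~\ref{lem:safe} applies unchanged to a randomized $\sigma_0$.

The profiles used for the lower bound still satisfy the safety condition at $V_1$. For the upper bound, remove all vetoes from a safe profile. Where a veto was certain, continue arbitrarily, with Player~1 leaving at all later gates. No conditional payoff decreases in either coordinate, so $y\ge0$ still holds at the gates. The resulting profile is pure, and the upper bound applies. The value is again $X$.

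Finally, the same argument shows that a single plain timer with costs $1$ has value $-\sum_j10^{-N_j}$. Its decimal expansion is not eventually periodic.
\end{proof}

\appendix
\section{Appendix: proof of Proposition~\ref{prop:ec}}

We view the two players as a single controller of a Markov decision process. The background is in~\cite{dA,Put}.

(1) Apply the strong law of large numbers to the successive moves from each random vertex. Almost surely, the set $M$ of vertices visited infinitely often is an end component, and every accumulation point of the empirical edge distribution is a frequency on $M$. The two limits inferior are at most the averages under any such point.

(2) Every extreme frequency is the stationary edge distribution of a recurrent class of a pure memoryless profile~\cite[Chapters 8--9]{Put}. Extend this profile to $C$ by following shortest paths to the class, so that the class is the only recurrent one. Write $z=\sum_i\alpha_iz_i$, where the $z_i$ are the payoffs of such profiles.

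In the $k$-th block of the play, use the $i$-th profile for $\lfloor\alpha_ik\rfloor$ steps, for each $i$ in turn. If $C$ is branching, then head for a random vertex for $n$ steps. By the Poisson equation, the weight of a segment equals its length times $z_i$, plus a martingale with bounded increments, plus a bounded term. The first $m$ steps contain $O(\sqrt m)$ segments. So the averages converge to $z$ almost surely.

(3) Following shortest paths reaches the target within $n$ steps with probability at least $p^n$, from any vertex of $C$.

(4) Collapse each maximal end component of $U$ to a node and delete the $U$-internal edges. Give rank $0$ to the vertices outside $U$, and assign further ranks in stages. An uncollapsed random vertex is ranked as soon as one of its successors is ranked. Any other node is ranked as soon as all its successors are ranked.

Every node receives a rank, which is at most $n$. Otherwise the unranked nodes would contain an end component of $U$ that uses a non-internal edge. From any history, with probability at least $p^n$, every further non-internal edge lowers the rank until $U$ is left. In that event at most $n$ more such edges are used. The stated bound follows by summing a geometric series.

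\end{document}
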